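\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Quasi-hereditary gentle algebras up to derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Avella-Alaminos--Geiss invariant, exceptional sequence, heredity ideal, ribbon graph}
\subjclass[2020]{16E35, 16G20}

\begin{abstract}
The derived category of a quasi-hereditary algebra has a full exceptional sequence. Liu and Yang asked whether this characterises such derived categories, and Kalck gave a gentle counterexample. This leaves the problem of deciding which gentle algebras are derived equivalent to quasi-hereditary ones.

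We determine the Avella-Alaminos--Geiss invariants of all quasi-hereditary gentle algebras: they are cut out by one inequality involving the genus. The inequality solves the problem for every gentle algebra whose winding numbers satisfy a primitivity condition. In particular, a gentle algebra of genus zero and finite global dimension is always derived equivalent to a quasi-hereditary algebra.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-hereditary algebras, introduced by Cline, Parshall and Scott \cite{CPS}, are built by adding one simple module at a time. In the derived category this is reflected by the standard modules, which form a full exceptional sequence. Liu and Yang \cite{LY} proved that an algebra with two simple modules and a full exceptional sequence is derived equivalent to a quasi-hereditary algebra, and asked about the general case.

Kalck \cite{K} answered in the negative, using a gentle algebra with three simple modules. Chang and Schroll \cite{CS} later determined which gentle algebras have a full exceptional sequence. As far as we know, there has been no corresponding criterion for a gentle algebra to be derived equivalent to a quasi-hereditary algebra. The purpose of this paper is to give one.

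A connected gentle algebra of finite global dimension has an Avella-Alaminos--Geiss invariant \cite{AG}, or AG invariant. It is a non-empty multiset of pairs of integers $(n_1,m_1),\dots,(n_b,m_b)$ with $n_i\geq 1$ and $m_i\geq 0$, such that
\begin{equation}
\label{equ:genus}
  \sum_{i=1}^b (m_i-n_i-2)=4g-4
\end{equation}
for an integer $g\geq 0$, the genus. We call any multiset with these properties a {\em datum}, and consider the following condition.
\begin{equation}
\tag{Q}
  n_i=1\;\Rightarrow\;\sum_{j\neq i}m_j\geq g
  \qquad\mbox{for each } i.
\end{equation}

{\bf Theorem A. }
{\em A datum is the AG invariant of a connected quasi-hereditary gentle algebra if and only if it satisfies {\rm (Q)}.}

The AG invariant does not always determine the derived equivalence class. It does so among the algebras which are {\em primitive} in the sense of Definition \ref{def:primitive}. These include all algebras of genus $0$, and all algebras of genus at least $2$ whose ribbon graph is not bipartite.

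{\bf Theorem B. }
{\em Let $A$ be a connected gentle algebra of finite global dimension. If $A$ is derived equivalent to a quasi-hereditary algebra, then its AG invariant satisfies {\rm (Q)}. The converse holds if $A$ is primitive.}

Condition (Q) is automatic in genus $0$, so there the answer is always yes. In each genus $g\geq 1$ there are algebras which violate (Q) and have a full exceptional sequence.

Theorem B falls short of a complete classification. For algebras which are not primitive, (Q) is necessary but is not sufficient in any positive genus, and we do not determine the further conditions in general.

{\em Relation to Kalck's paper \cite{K}. }
Like Kalck, we use that gentle algebras are closed under derived equivalence \cite{SZ}. A gentle algebra with three simple modules and a full exceptional sequence always satisfies (Q), so the obstruction found here is different from the one behind his example. It first occurs with four simple modules.

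{\em Further remarks and setup. }
Our method is to follow the boundary of a ribbon graph along a heredity chain. Each step acts on the boundary by a transposition. This is parallel to the description of full exceptional sequences by branched coverings in \cite{CHS}; the extra information which we keep is the length of each piece of the boundary.

Sections \ref{sec:graphs} and \ref{sec:invariants} recall ribbon graphs and the derived invariants which they carry. Section \ref{sec:moves} translates heredity ideals into three moves on graphs, and Section \ref{sec:inequality} deduces (Q). Sections \ref{sec:zero} and \ref{sec:handles} construct the graphs needed for the converse and prove Theorems A and B. Section \ref{sec:example1} gives algebras which violate (Q). Section \ref{sec:example2} shows that primitivity cannot be dropped.

\begin{Setup}
Algebras are finite dimensional over an algebraically closed field $k$. Paths are composed from left to right.
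\end{Setup}

An ideal $AeA$ generated by an idempotent is a heredity ideal if it is a projective right $A$-module and $e(\operatorname{rad}A)e=0$. An algebra is quasi-hereditary if it can be reduced to zero by successively dividing by heredity ideals. We use two facts from \cite{DR}. The idempotents can be taken to be primitive. And if $eAe=k$, then $AeA$ is projective if and only if multiplication $Ae\otimes_k eA\to AeA$ is bijective.

\section{Marked ribbon graphs}
\label{sec:graphs}

This section recalls the graph model of gentle algebras from \cite{S} and \cite{OPS}. We permit isolated vertices, since our inductions start from them.

\begin{Definition}
A {\em graph} $\Gamma$ consists of the following.
\begin{enumerate}
\item A finite set $H$ of half-edges with a fixed point free involution $\iota$. Its orbits are the edges.
\item A finite set of vertices, and a partition of $H$ into totally ordered sets $F_p$ indexed by the vertices. We call $F_p$ the {\em fan} at $p$. It may be empty.
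\end{enumerate}
\end{Definition}

The algebra $A(\Gamma)$ is given by a quiver whose vertices are the edges of $\Gamma$. For consecutive elements $x<y$ of a fan, there is an arrow $(x,y)$ from the edge containing $x$ to the edge containing $y$. The relations are the paths $(x,y)(x',y')$ with $x'=\iota y$. Hence the non-zero paths of positive length correspond to the pairs $x<y$ in a common fan.

Each $A(\Gamma)$ is gentle, and each connected gentle algebra is $A(\Gamma)$ for a connected graph $\Gamma$ with at least one edge.

\begin{Definition}
Let $\sigma$ be the permutation of the set of vertices and half-edges which sends $p$ to the first element of $F_p$, each element of $F_p$ to the next, and the last one to $p$. It fixes $p$ if $F_p$ is empty. Let $\iota$ fix the vertices and put $\varphi=\iota\circ\sigma$.

A {\em face} is a cycle of $\varphi$. It has {\em type} $(n,m)$ if it contains $n$ vertices and $n+m$ half-edges.

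The {\em chain} starting at a vertex $p$ is the sequence of half-edges which follow $p$ in its face, up to the next vertex. This is the vertex where the chain ends. The {\em length} of a chain is its number of half-edges.
\end{Definition}

Each vertex is the start of one chain and the end of one chain. A face of type $(n,m)$ with $n\geq1$ consists of $n$ chains. An isolated vertex forms a face of type $(1,-1)$ with an empty chain, and all other chains are non-empty.

Let $\Gamma$ be connected with $V$ vertices, $N\geq1$ edges and $b$ faces. By \cite{OPS} and \cite{LP}, the algebra $A(\Gamma)$ has finite global dimension if and only if each face contains a vertex, and its AG invariant is the multiset of types of faces. Thickening $\Gamma$ according to the cyclic orders of the fans gives an oriented surface with $b$ boundary components, whose genus $g$ satisfies
\begin{equation}
\label{equ:Euler}
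  V-N+b=2-2g.
\end{equation}
This is equation \eqref{equ:genus}, because $V=\sum n_i$ and $2N=\sum(n_i+m_i)$.

\section{Derived invariants}
\label{sec:invariants}

This section states the known results which we need. The graphs here are connected and have at least one edge, and their algebras have finite global dimension.

\begin{Theorem}[\cite{SZ}, \cite{AG}]
\label{thm:SZ}
An algebra derived equivalent to a gentle algebra $A$ is Morita equivalent to a gentle algebra with the same AG invariant as $A$.
\end{Theorem}

Suppose that a simple closed curve on the surface of $\Gamma$ is represented by a closed walk without backtracking. Each time the walk passes through a vertex, count $+1$ if the half-edge by which it arrives precedes the one by which it leaves, and $-1$ otherwise. The sum is the winding number $w$ of the curve; see \cite{APS}.

In particular, a loop of $\Gamma$ has winding number $\pm1$. There is a curve of odd winding number if and only if $\Gamma$ is not bipartite.

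If $g=1$, choose simple closed curves $\alpha$ and $\beta$ which meet in one point, transversally, and set
\[
  \kappa=\gcd\big(w(\alpha),\,w(\beta),\,m_1-n_1-2,\dots,m_b-n_b-2\big).
\]
This is independent of the choice by \cite{LP}.

\begin{Definition}
\label{def:primitive}
We call $\Gamma$ and $A(\Gamma)$ {\em primitive} in the following cases.
\begin{enumerate}
\item $g=0$.
\item $g=1$ and $\kappa=1$.
\item $g\geq2$ and $\Gamma$ is not bipartite.
\end{enumerate}
\end{Definition}

For instance, if $g\geq2$ and some $n_i+m_i$ is odd, then $\Gamma$ is primitive. The next theorem is part of the derived classification of gentle algebras due to \cite{LP}, \cite{APS} and \cite{O}.

\begin{Theorem}
\label{thm:LP}
Two primitive gentle algebras with the same AG invariant are derived equivalent.
\end{Theorem}

The following lemma is only needed in Section \ref{sec:example2}. The matrix identity in its proof is known; see \cite{JM}.

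\begin{Lemma}
\label{lem:bipartite}
If $A(\Gamma)$ and $A(\Gamma')$ are derived equivalent and $\Gamma$ is bipartite, then so is $\Gamma'$.
\end{Lemma}

\begin{proof}
Let $C$ be the Cartan matrix of $A(\Gamma)$. Let $U$ be the matrix whose $(e,p)$ entry is the number of half-edges of $e$ in $F_p$. The $(e,f)$ entry of $UU^t$ counts the pairs $x\in e$, $y\in f$ in a common fan. Separating the cases $x<y$, $x>y$ and $x=y$ gives $UU^t=C+C^t$.

Since $\Gamma$ is connected, $U$ has rank $V-1$ if $\Gamma$ is bipartite and rank $V$ otherwise. The same is then true of $C+C^t$. Derived equivalent algebras have congruent Cartan matrices, and $V$ is determined by the AG invariant.
\end{proof}

\section{Three moves}
\label{sec:moves}

This section describes the graphs of quasi-hereditary algebras. The algebraic part of Proposition \ref{pro:constructible} is a special case of the criterion for monomial algebras in \cite{GS}.

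\begin{Definition}
Let $p\neq q$ be vertices of a graph. A {\em move at $(p,q)$} adds an edge $\{h,h'\}$ and replaces the fans $(F_p,F_q)$ by one of the following, where juxtaposition means concatenation.
\[
  \mbox{(a) }\ (F_ph,\;F_qh'),\qquad
  \mbox{(b) }\ (hF_p,\;h'F_q),\qquad
  \mbox{(c) }\ (F_phF_q,\;h').
\]
A graph is {\em constructible} if it can be obtained by moves from a graph without edges.
\end{Definition}

A move on a connected graph gives a connected graph, and a loop remains a loop under every move.

\begin{Proposition}
\label{pro:constructible}
The algebra $A=A(\Gamma)$ is quasi-hereditary if and only if $\Gamma$ is constructible.
\end{Proposition}

\begin{proof}
Each primitive idempotent of $A$ is conjugate to the idempotent of an edge $e=\{h,h'\}$. We claim that $AeA$ is a heredity ideal if and only if $e$ is not the middle vertex of a relation.

Suppose that $uv$ is a relation with middle vertex $e$. If $eAe\neq k$, then $AeA$ is not a heredity ideal. If $eAe=k$, then $u\otimes v$ is a non-zero element in the kernel of $Ae\otimes_keA\to AeA$, with the same conclusion.

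Suppose that there is no such relation. Then a non-zero path ending at $e$ and a non-zero path starting at $e$ have non-zero product. Since $A$ is finite dimensional, this implies $eAe=k$. Each non-zero path therefore visits $e$ at most once, so multiplication $Ae\otimes_keA\to AeA$ is bijective. This proves the claim.

There is no relation with middle vertex $e$ precisely when, in their respective fans,
\[
  (h\mbox{ is first or }h'\mbox{ is last})
  \quad\mbox{and}\quad
  (h'\mbox{ is first or }h\mbox{ is last}).
\]
Equivalently, both half-edges are last, or both are first, or one of them is alone in its fan. These alternatives say that $e$ was added to a graph $\Gamma'$ by move (a), (b) or (c). In each case $A/AeA=A(\Gamma')$. The proposition follows by induction on the number of edges.
\end{proof}

\begin{Lemma}
\label{lem:chains}
Assume that each face of $\Gamma$ contains a vertex. This remains true after a move at $(p,q)$, and the chains change only as follows.
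\begin{enumerate}
\item[(a)] The chains ending at $p$ and $q$ exchange their ends, and each gains one half-edge.
\item[(b)] The chains starting at $p$ and $q$ exchange their starts, and each gains one half-edge.
\item[(c)] The chains ending at $p$ and $q$ exchange their ends. The chain which ended at $p$ gains one half-edge, and the chain starting at $q$ gains one half-edge.
\end{enumerate}
In {\rm (c)}, the two half-edges may go to the same chain.
\end{Lemma}

\begin{proof}
Put $x=\varphi^{-1}(p)$ and $y=\varphi^{-1}(q)$. After the move, the values of the face permutation which are new or have changed are these.
\begin{align*}
  \mbox{(a)}\quad & x\mapsto h'\mapsto q, && y\mapsto h\mapsto p,\\
  \mbox{(b)}\quad & p\mapsto h'\mapsto\varphi(q), && q\mapsto h\mapsto\varphi(p),\\
  \mbox{(c)}\quad & x\mapsto h'\mapsto q, && q\mapsto h\mapsto\varphi(q),\quad y\mapsto p.
\end{align*}
If $F_q$ is empty, then the last two entries of (c) are replaced by $q\mapsto h\mapsto p$. The statements can be read off.
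\end{proof}

\begin{Remark}
\label{rmk:merge}
The faces correspond to the cycles of the permutation of vertices which sends the start of each chain to its end. By Lemma \ref{lem:chains}, a move multiplies this permutation by the transposition $(p\;q)$.

So if $p$ and $q$ lie in different faces, then the move {\em merges} these faces. Otherwise it {\em splits} their common face in two, one containing $p$ and one containing $q$.
\end{Remark}

\section{The inequality}
\label{sec:inequality}

This section proves that (Q) is necessary. The point is that a move can give both its half-edges to one chain only by splitting a face.

\begin{Proposition}
\label{pro:inequality}
Let $\Gamma$ be a connected constructible graph with at least one edge. Then the types of its faces satisfy {\rm (Q)}.
\end{Proposition}

\begin{proof}
The construction of $\Gamma$ starts with $V$ faces, uses $N$ moves, and ends with $b$ faces. If $r$ of the moves merge and $s$ of them split, then $r+s=N$ and $r-s=V-b$. Equation \eqref{equ:Euler} gives
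\[
  r=V+g-1.
\]
Fix a chain $c$ of $\Gamma$, and trace it back through the construction by Lemma \ref{lem:chains}. A merging move at $(p,q)$ lengthens one chain in the face of $p$ and one in the face of $q$. These faces are different, so at least one of the two chains is not $c$. Hence the chains of $\Gamma$ other than $c$ have total length at least $r$.

If $n_i=1$, then let $c$ be the only chain of the $i$th face. We obtain
\[
  V-1+\sum_{j\neq i}m_j=\sum_{j\neq i}(n_j+m_j)\geq V+g-1,
\]
as desired.
\end{proof}

\section{Genus zero}
\label{sec:zero}

This section realises each datum of genus $0$. For the sake of the induction, we prescribe the lengths of all the chains.

\begin{Definition}
A {\em profile} is a finite non-empty multiset of non-empty cyclic sequences of positive integers. If $\Gamma$ is connected with at least one edge and each face contains a vertex, then its profile lists the lengths of the chains around each face.
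\end{Definition}

\begin{Proposition}
\label{pro:profile}
Suppose that a profile has $b$ sequences and $V$ entries in all, and that the entries have sum $2(V+b-2)$. Then it is the profile of a connected constructible graph.
\end{Proposition}

\begin{proof}
We use induction on $V+b$ and distinguish three cases.

(i) Some sequence contains both an entry $1$ and a larger entry. Then it has an entry $\ell\geq2$ which is immediately followed by $1$. Delete this $1$ and replace $\ell$ by $\ell-1$. The new profile satisfies the hypothesis, so it is realised by induction.

Let $p$ be the end of the chain corresponding to the entry $\ell-1$. Add an isolated vertex $q$ and apply move (a) at $(p,q)$. By Lemma \ref{lem:chains}, the chain now has length $\ell$ and is followed by a new chain of length $1$. The resulting graph is connected, and it is constructible because $q$ could have been present from the start.

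(ii) We have $b\geq2$, and some sequence $X$ either has at least two entries, all greater than $1$, or has a single entry which is greater than $2$. Pick an entry of $X$ and its successor, and subtract $1$ from each. If $X$ has a single entry, then this means subtracting $2$ from it.

Cut open another sequence $Y$ and insert it between the chosen entry and its successor. This gives a profile with $b-1$ sequences which satisfies the hypothesis, so it is realised by induction.

Let $p$ be the vertex where the chains corresponding to $Y$ begin, and $q$ the vertex where they finish. Then $p\neq q$. Apply move (c) at $(p,q)$. By Lemma \ref{lem:chains}, the chains corresponding to $Y$ split off as a face, with their lengths unchanged. The chain preceding them and the chain following them each gain a half-edge, and this restores $X$.

(iii) Neither (i) nor (ii) applies. If $b=1$, then the sum $2V-2$ forces an entry $1$. Then all entries are $1$, so the profile is $\{(1,1)\}$.

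If $b\geq2$, then each sequence is $(2)$ or consists of entries $1$. The sum is at most $2V$, so $b=2$ and the profile is $\{(2),(2)\}$.

These two profiles arise by applying move (a) once, respectively twice, to two isolated vertices.
\end{proof}

\begin{Proposition}
\label{pro:zero}
Each datum of genus $0$ is the multiset of types of a connected constructible graph.
\end{Proposition}

\begin{proof}
To $(n_i,m_i)$ assign the sequence $(m_i+1,1,\dots,1)$ with $n_i$ entries. By equation \eqref{equ:genus}, the sum of all entries is $2(V+b-2)$, where $V=\sum n_i$. Now use Proposition \ref{pro:profile}.
\end{proof}

\section{Adding handles}
\label{sec:handles}

This section realises the data of positive genus which satisfy (Q), and proves Theorems A and B.

\begin{Lemma}
\label{lem:handles}
Let $p\neq q$ be vertices of a graph in which each face contains a vertex.
\begin{enumerate}
\item Suppose that $p$ and $q$ lie in one face, of type $(n,m)$. Applying move {\rm (a)} twice at $(p,q)$ changes its type to $(n,m+4)$.
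\item Suppose that $p$ and $q$ lie in different faces, of types $(n,m)$ and $(n',m')$. Move {\rm (a)} at $(p,q)$ replaces them by a face of type $(n+n',m+m'+2)$.
\item If the move in {\rm (ii)} is followed by move {\rm (c)} at $(q,p)$, then the result is two faces of types $(n,m+3)$ and $(n',m'+1)$.
\end{enumerate}
The other faces do not change.
\end{Lemma}

\begin{proof}
Parts (i) and (ii) follow from Remark \ref{rmk:merge}, since each move adds two half-edges.

For (iii), call the original faces $X$ and $Y$, with $p$ in $X$. The first move gives one half-edge to a chain of each. Afterwards, the chain ending at $q$ and the chain starting at $p$ both come from $X$. The second move gives a half-edge to each of these. It also exchanges the ends back, so it separates the chains of $X$ from those of $Y$ again.
\end{proof}

\begin{Proposition}
\label{pro:positive}
Each datum of genus $g\geq1$ which satisfies {\rm (Q)} is the multiset of types of a connected constructible graph which is primitive and has a loop.
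\end{Proposition}

\begin{proof}
We use induction on $g$. Put $V=\sum n_i$ and $a=\sum m_i$. Equation \eqref{equ:genus} gives
\begin{equation}
\label{equ:a}
  a=V+2b+4g-4\geq 3b+4g-4.
\end{equation}

{\em The case $g=1$. }
It is enough to find a connected constructible graph with the given types, containing a loop and a cycle which crosses the loop once. Indeed, the loop has winding number $\pm1$, so $\kappa=1$.

Suppose first that $n_i\geq2$ and $m_i\geq2$ for some $i$. Replace $(n_i,m_i)$ by the two pairs $(1,0)$ and $(n_i-1,m_i-2)$. This gives a datum of genus $0$, which we realise by Proposition \ref{pro:zero}. Let $p$ be the vertex in the face corresponding to the new pair $(1,0)$, and $q$ a vertex in the face corresponding to the other new pair.

The face of $p$ contains just one half-edge, so the first and last elements of $F_p$ form a loop. Move (a) at $(p,q)$ gives the required types by Lemma \ref{lem:handles}(ii). Choose a path without repeated vertices from $q$ to $p$ in the old graph. It arrives at $p$ between the two halves of the loop, whereas the new edge is placed after both of them. So the path and the new edge form a cycle which crosses the loop once.

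Suppose next that there is no such $i$. By \eqref{equ:a} there is an $i$ with $m_i\geq3$, and then $n_i=1$. By (Q) there is an $l\neq i$ with $m_l\geq1$. Subtract $3$ from $m_i$ and $1$ from $m_l$, and realise the resulting datum of genus $0$ by Proposition \ref{pro:zero}.

Let $p$ and $q$ be vertices in the $i$th and $l$th faces. The two moves of Lemma \ref{lem:handles}(iii) give the required types. They create a fan
\[
  F_q\;x'\;h\;F_p\;x,
\]
where $F_p$ and $F_q$ are the old fans and $\{x,x'\}$ is the first new edge, which is now a loop. A path without repeated vertices from $p$ to $q$ in the old graph has become a cycle which crosses this loop once.

{\em The case $g\geq2$. }
Call an index $i$ {\em tight} if $n_i=1$ and $\sum_{j\neq i}m_j\leq g+2$. If $i$ is tight, then $b\geq2$ by (Q). So \eqref{equ:a} gives $a\geq4g+2$, whence
\[
  m_i\geq 3g>g+2.
\]
In particular, $m_i\geq4$ and no other index is tight. If there is no tight index, then choose any $i$ with $m_i\geq4$; one exists because $a>3b$.

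If $n_i\geq2$, subtract $4$ from $m_i$. If $n_i=1$, use (Q) to choose $l\neq i$ with $m_l\geq1$, and subtract $3$ from $m_i$ and $1$ from $m_l$. The result is a datum of genus $g-1$.

It satisfies (Q). Indeed, let $n_j=1$ and consider $\sum_{t\neq j}m_t$. If $j$ is not tight, then this sum was at least $g+3$ and has dropped by at most $4$. If $j$ is tight, then $j=i$, and the sum was at least $g$ and has dropped by $1$.

By induction, the new datum is realised by a connected constructible graph with a loop. Lemma \ref{lem:handles}, part (i) or (iii), turns it into a graph realising the original datum. This graph still has a loop, so it is not bipartite and is therefore primitive.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{pro:constructible}, the connected quasi-hereditary gentle algebras are the algebras of the connected constructible graphs with at least one edge. Their AG invariants satisfy (Q) by Proposition \ref{pro:inequality}. Each datum satisfying (Q) occurs by Propositions \ref{pro:zero} and \ref{pro:positive}.
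\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $A$ is derived equivalent to a quasi-hereditary algebra. Connectedness is a derived invariant and quasi-heredity is a Morita invariant. So Theorem \ref{thm:SZ} gives a connected quasi-hereditary gentle algebra with the same AG invariant as $A$, and (Q) holds by Theorem A.

Conversely, let $A$ be primitive and assume (Q). Propositions \ref{pro:constructible}, \ref{pro:zero} and \ref{pro:positive} give a primitive quasi-hereditary gentle algebra with the same AG invariant. It is derived equivalent to $A$ by Theorem \ref{thm:LP}.
\end{proof}

\section{Example: Full exceptional sequences when (Q) fails}
\label{sec:example1}

This section gives counterexamples to the question of Liu and Yang in each positive genus. We use the following result of \cite{CS}: a connected gentle algebra of finite global dimension has a full exceptional sequence if and only if its graph has at least two vertices. The half-edges of the edge with number $j$ are denoted by $j$ and $j'$.

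\begin{Proposition}
For $0\leq t<g$, there is a connected gentle algebra with $2g+2$ simple modules and AG invariant
\[
  \{(1,\,4g+2-t),\;(1,\,t)\}.
\]
It has a full exceptional sequence, but is not derived equivalent to a quasi-hereditary algebra.
\end{Proposition}

\begin{proof}
Put $s=g-t$. Consider the graph with one vertex $p$ and
\[
  F_p=(1,2,\dots,2s,\,1',2',\dots,(2s)').
\]
If the vertex is skipped, then $\varphi$ acts on the positions in $F_p$ by adding $2s+1$ modulo $4s$. These numbers are coprime, so there is one face, of type $(1,4s-1)$.

Add an isolated vertex $q$, whose face has type $(1,-1)$. Apply the pair of moves from Lemma \ref{lem:handles}(iii) a total of $t+1$ times, always adding $3$ to the first face. The resulting graph is connected, has two vertices and $2g+2$ edges, and has the stated types. Its genus is $g$, so (Q) fails. Now use \cite{CS} and Theorem B.
\end{proof}

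\begin{Remark}
For $g=1$ and $t=0$, the fans are $(3',4,1,2,1',2',3)$ and $(4')$. The algebra has four vertices and the six arrows in the path
\[
  3\xrightarrow{\;\alpha\;}4\xrightarrow{\;\beta\;}1\xrightarrow{\;\gamma\;}2
  \xrightarrow{\;\delta\;}1\xrightarrow{\;\varepsilon\;}2\xrightarrow{\;\zeta\;}3.
\]
Its relations are $\beta\varepsilon$, $\varepsilon\delta$, $\delta\gamma$, $\gamma\zeta$ and $\zeta\alpha$.

No example with a full exceptional sequence which violates (Q) has fewer simple modules. Indeed, it must have $g\geq1$ and some $n_i=1$. Since $V\geq2$, this forces $b\geq2$, and then $N=V+b+2g-2\geq4$.
\end{Remark}

\section{Example: Graphs with two vertices. Why primitivity is needed}
\label{sec:example2}

This section shows that the converse in Theorem B fails without primitivity in each positive genus.

\begin{Lemma}
\label{lem:two}
A connected bipartite graph with two vertices is constructible if and only if the two fans list the edges in the same order.
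\end{Lemma}

\begin{proof}
If the orders agree, then the graph is obtained by repeating move (a).

For the converse, use induction on the number $N$ of edges, the case $N=1$ being clear. If $N\geq2$, then both fans have at least two elements, so the last move was (a) or (b). Undoing it gives a connected bipartite constructible graph with $N-1$ edges. Its two orders agree by induction, and moves (a) and (b) preserve this property.
\end{proof}

Let $g\geq1$ and $N=2g+2$. Define the bipartite graph $\Gamma_g$ by
\[
  F_p=(1,2,3,4,5,\dots,N),\qquad F_q=(1',3',4',2',5',\dots,N'),
\]
where the entries from $5$ and $5'$ onwards are absent if $g=1$.

\begin{Proposition}
\begin{enumerate}
\item The algebra $A(\Gamma_g)$ has finite global dimension and genus $g$, and its AG invariant satisfies {\rm (Q)}.
\item It is not derived equivalent to a quasi-hereditary algebra.
\end{enumerate}
\end{Proposition}

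\begin{proof}
(i) The faces of $\Gamma_1$ are $(p,1',3,4',2,3',4)$ and $(q,1,2')$, of types $(1,5)$ and $(1,1)$. The graph $\Gamma_g$ is obtained from $\Gamma_1$ by applying move (a) a total of $2g-2$ times. By Lemma \ref{lem:chains}, its types are
\[
  (1,2g+3)\quad\mbox{and}\quad(1,2g-1).
\]
This datum has genus $g$, and it satisfies (Q) because $2g-1\geq g$.

(ii) Otherwise, Theorem \ref{thm:SZ}, Lemma \ref{lem:bipartite} and Proposition \ref{pro:constructible} give a connected bipartite constructible graph with the same types. It has two vertices and $N$ edges. By Lemma \ref{lem:two}, it is obtained from two isolated vertices by applying move (a) a total of $N$ times. Both its chains then have length $N$, so both its faces have type $(1,2g+1)$. This is a contradiction.
\end{proof}

\end{document}
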